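\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\pe}{\preccurlyeq}
\newcommand{\se}{\succcurlyeq}
\newcommand{\ks}{\kappa_\sigma}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}

\begin{document}
\title{On the Iitaka--Viehweg inequality for generalized Kodaira dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen He and Zhou's subadditivity theorem for generalized numerical
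Kodaira dimensions by replacing the Kodaira dimension of the base with its
maximum with the variation of the fibration. The fibers may be uniruled. We
assume that their maximal rationally connected quotient has a good minimal
model, which always holds according to a recent preprint on abundance. With the
generalized Kodaira dimension of the fiber, the inequality holds for every
semi-positive singular metric. With the numerical one, it holds when the
multiplier ideal on the fiber is trivial, and it can fail for log canonical
singularities. As an application, Zhou and Zhu's addition formula extends to
fibrations of maximal variation over non-uniruled bases.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction and background}
Let $f:X\to Y$ be an \textbf{algebraic fiber space}: a surjective morphism of
complex projective manifolds with connected fibers. We write $F$ for the fiber
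over a point outside a set of measure zero, and $\Omega=\overline{\C(Y)}$. An
algebraically closed field $\C\subset\Bbbk\subset\Omega$ is a \textbf{field of
definition} of $f$ if the geometric generic fiber is birational to the base
extension of a variety over $\Bbbk$. The \textbf{variation} $\Var(f)$ is the
least transcendence degree of such a field. Viehweg's conjecture $C^+_{n,m}$
\cite{Vie} predicts that
\[
\kappa(X)\ge\kappa(F)+\max\{\kappa(Y),\Var(f)\}\qquad\text{if }\kappa(Y)\ge0 .
\]
Kawamata \cite{Kaw85} proved it when $F$ has a good minimal model. Ambro
\cite{Amb05} treated the variation of klt-trivial fibrations, and
Kov\'acs--Patakfalvi \cite{KP} that of fibers of log general type. The recent
preprints \cite{OAI2} and \cite{OAI1} establish, respectively, $C^+_{n,m}$ (also
over quasi-projective bases) and the existence of good minimal models.

Let $L$ be a $\Q$-line bundle on $X$ with a singular metric $h_L=e^{-\varphi}$
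of semi-positive curvature. Let $\I_k(h_L)$ be the ideal of germs $s$ such that
$|s|^{2/k}e^{-\varphi}$ is locally integrable. Following \cite{ZZ,HZ}, the
\textbf{generalized Kodaira dimension} $\kappa(X,K_X+L,h_L)$ is the largest
integer $\nu$, or $-\infty$, for which
\[
\limsup_{k\to\infty}k^{-\nu}h^0\big(X,\OO(k(K_X+L))\otimes\I_k(h_L)\big)>0 .
\]
Here $k$ runs over the integers with $kL$ integral. The \textbf{generalized
numerical Kodaira dimension} $\ks(X,K_X+L,h_L)$ is defined in the same way, with
an additional twist by a fixed, sufficiently ample line bundle.

\begin{theorem}[{He--Zhou \cite[Theorem 1.3]{HZ}}]\label{hz}
In this situation,
\begin{align*}
\ks(X,K_X+L,h_L)&\ge\ks(F,K_F+L_F,h_L|_F)+\kappa(Y),\\
\ks(X,K_X+L,h_L)&\ge\kappa(F,K_F+L_F,h_L|_F)+\ks(Y).
\end{align*}
\end{theorem}

By \cite{OAI1} one has $\ks(Y)=\kappa(Y)$, so the numerical analogue of
$C_{n,m}$ is settled. The analogue of $C^+_{n,m}$ is not covered by the results
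above. The divisor $K_X+L$ need not be abundant, or even $\Q$-effective, and
when $F$ is uniruled its variation is invisible to pluricanonical forms.

\subsection{The inequality with variation}
We use the following condition.
\begin{itemize}
\item[(G)] The base of the maximal rationally connected fibration of a very
general fiber of $f$ has a good minimal model.
\end{itemize}
It holds if $F$ is rationally connected, or if that base is of general type or
has dimension at most three. By \cite[Corollary 11.2]{OAI1} it holds for every
$f$. We keep it as a hypothesis so that no proof below depends on that preprint.

\begin{theorem}[\textbf{Main Theorem 1}]\label{main}
Assume \emph{(G)} and that $K_Y$ is pseudoeffective. Then for every $(L,h_L)$
as above,
\begin{equation}\label{m1}
\ks(X,K_X+L,h_L)\ge\kappa(F,K_F+L_F,h_L|_F)+\max\{\kappa(Y),\Var(f)\}.
\end{equation}
Moreover
\begin{equation}\label{m2}
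\ks(X,K_X+L,h_L)\ge\ks(F,K_F+L_F,h_L|_F)+\max\{\kappa(Y),\Var(f)\}
\end{equation}
under any one of the following conditions:
\begin{itemize}
\item[(a)] $\I_1(h_L|_F)=\OO_F$;
\item[(b)] $\kappa(F,K_F+L_F,h_L|_F)\ge0$;
\item[(c)] $F$ is not uniruled.
\end{itemize}
\end{theorem}

One would like \eqref{m2} for all metrics. This is false, and (a) cannot be
relaxed to log canonical singularities.

\begin{proposition}\label{ex}
There are a fibration with Fano general fiber over an elliptic curve and a
metric $h_L$, with $\I_1(h_L^t|_F)=\OO_F$ for all $t<1$, for which \eqref{m2}
fails.
\end{proposition}

Zhou and Zhu \cite{ZZ} proved subadditivity of the generalized Kodaira
dimension over bases of general type, and \cite{HZ} showed that equality holds
there. Maximal variation can take the place of general type.

\begin{corollary}\label{cor}
Assume \emph{(G)}, that $K_Y$ is pseudoeffective and that $\Var(f)=\dim Y$.
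Then for every $(L,h_L)$,
\[
\kappa(X,K_X+L,h_L)=\kappa(F,K_F+L_F,h_L|_F)+\dim Y .
\]
\end{corollary}

\subsection{Fields of definition}
These results come from a purely algebraic statement. For a prime divisor $E$
over $X$, let $\sigma_E(L)$ be Nakayama's asymptotic vanishing order \cite{Nak}.

\begin{definition}\label{adm}
A pseudoeffective $\Q$-divisor $L$ is \textbf{admissible over $Y$} if there is
$\eta\in(0,1)$ such that, for every birational morphism $\mu:X'\to X$ from a
projective manifold,
\[
K_{X'}+\mu^*L-\sum_{E\subset X'}\max\{\sigma_E(L)-1+\eta,\,0\}\,E
\]
is pseudoeffective on a very general fiber over $Y$.
\end{definition}

For example, a nef $L$ is admissible as soon as $K_F+L_F$ is pseudoeffective.
Let $(u)_\infty$ denote the polar divisor of a rational function $u$. For a
pseudoeffective $D$ on $X$, the $u\in\C(Y)$ such that $D-\epsilon(u)_\infty$ is
pseudoeffective on $X$ for some $\epsilon>0$ form a field. Let
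$\Bbbk(D)\subset\Omega$ be its algebraic closure.

\begin{theorem}[\textbf{Main Theorem 2}]\label{field}
Assume \emph{(G)} and let $L$ be admissible over $Y$. Then $D=K_{X/Y}+L$ is
pseudoeffective and $\Bbbk(D)$ is a field of definition of $f$.
\end{theorem}

For $L=-K_{X/Y}$ nef this gives birational isotriviality, which is close to the
structure theorems of \cite{CH,CCM}. As in those papers, we look for a
polarization of the fibers which is neither too negative nor too positive along
the base. Here it is built along a tower of Mori fiber spaces, using Birkar's
boundedness theorems. It is then fed into a variant of Koll\'ar's ampleness
lemma \cite{Kol}.

Section \ref{s2} collects the tools, and Section \ref{s3} contains the
ampleness lemma. Theorem \ref{field} is proved in Section \ref{s4}, and the
other results in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Divisors and base change}
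Divisors have rational coefficients and $\sim$ is $\Q$-linear equivalence.
\emph{Models} and \emph{alterations} of a variety are projective manifolds
mapping onto it birationally, respectively generically finitely. We write
$D_1\pe D_2$ if $D_2-D_1$ is pseudoeffective. This relation is invariant under
surjective pull-back, so pull-backs are often omitted. Pseudoeffective or big
\emph{over $Y$} refers to a very general fiber. The log discrepancies of $E$
with respect to $X$ and to a sub-pair $(X,\Lambda)$ are $a_X(E)$ and
$a(E,\Lambda)$.

We use three standard facts; see \cite[Chapter III]{Nak} for the first and third.
\begin{itemize}
\item[(N1)] $\sigma_E$ is convex and lower semicontinuous on the pseudoeffective
cone. If $0\le B\le N_\sigma(D)$, then $D-B$ is pseudoeffective and
$\sigma_E(D-B)=\sigma_E(D)-\ord_EB$.
\item[(N2)] If $D\se0$ and $A$ is ample, then on some log resolution
$D+A\sim M+\sum c_EE$ with $M$ semiample and $0\le c_E\le\sigma_E(D)$. If $D$
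is big and $\epsilon>0$, there is $0\le\Theta\sim D$ with
$\ord_E\Theta\le\sigma_E(D)+\epsilon a_X(E)$ for all $E$.
\item[(N3)] Let $g:W\to Z$ be a fiber space. Let $\Gamma$ be a divisor whose
restriction to a general fiber is effective and exceptional for a birational
morphism. Assume that every prime divisor of $Z$ is dominated by a prime divisor
having coefficient $\le0$ in $\Gamma$. Then $g^*N+\Gamma\se0$ implies $N\se0$.
\end{itemize}
Fact (N2) follows from uniform global generation of asymptotic multiplier
ideals \cite[Chapter 11]{Laz}, since $\ord_E\mathcal J(\|mD\|)\le m\sigma_E(D)$
for big $D$.

On an alteration $\rho:X'\to X$, write $D_1\pe_XD_2$ if $D_1\pe D_2+E_0$ for
some $\rho$-exceptional $E_0$. Write $D_1\lesssim_XD_2$ if $D_1\pe_XcD_2$ for
some $c>0$. Both relations are unchanged by further alterations.

The relation $\pe_X$ is closed. Indeed, suppose $D_j\to D'$ and $0\pe_XD_j$.
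After a small ample perturbation, $D_j$ is equivalent modulo exceptional
divisors to an effective $\Gamma_j$ without exceptional components. As
$\Gamma_j\le\rho^*\rho_*\Gamma_j$, the classes of the $\Gamma_j$ are bounded,
and we pass to a limit.

A \emph{base change} of $f$ consists of an alteration $Y'\to Y$ and a model
$X'$ of the main component of $X\times_YY'$. It is \emph{neat} if every divisor
of $X'$ whose image in $Y'$ has codimension $\ge2$ is exceptional over $X$. By
flattening, this can be achieved by blowing up $Y'$ and $X'$. For a neat base
change,
\begin{equation}\label{bc}
K_{X'/Y'}\pe_XK_{X/Y}.
\end{equation}
To see this, let $X'\to X$ have ramification index $e>1$ along a
non-exceptional divisor. This divisor dominates a divisor $S'\subset Y'$. By
Abhyankar's lemma, $\ord_{S'}$ has ramification index $n\ge e$ over $\C(Y)$.
Hence $\ord_{S'}K_{Y'/Y}\ge n-1\ge e-1$.

We also note that, for $u\in\C(Y')$ and $D\se0$,
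\begin{equation}\label{norm}
(u)_\infty\lesssim_XD\quad\Longrightarrow\quad u\in\Bbbk(D).
\end{equation}
Indeed, the coefficients of the characteristic polynomial of $u$ lie in
$\C(Y)$, and their poles on $X$ are bounded by $\rho_*(u)_\infty$.

\subsection{Positivity and singularities of fibrations}
We use Viehweg's weak positivity, with generation at the generic point
\cite{Vie,Fuj}. It is preserved by tensor products, sums and generically
surjective maps, and by limits of $\Q$-twists. Suppose that $V$ is weakly
positive and that $f^*V\to\OO(N)$ is a nonzero map defined outside codimension
two in $Y$. Then $N$ is pseudoeffective modulo $f$-exceptional divisors
(cf.\ \cite[III.5.10]{Nak}).

\begin{itemize}
\item[(W)] \cite{Fuj,PT} Let $(X,\Delta)$ be klt. Then
$f_*\OO(k(K_{X/Y}+\Delta))$ is weakly positive for divisible $k$. If $B$ is
integral and $B+f^*N\sim K_{X/Y}+\Delta$, then the $\Q$-twist
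$f_*\OO(B)\langle N\rangle$ is weakly positive.
\item[(C)] \cite{Amb04} Let $g:W\to Z$ be a fiber space with
$K_W+\Lambda\sim g^*D_Z$. Assume that the general fiber $(G,\Lambda|_G)$ is the
crepant pull-back of a klt pair $(G_0,B)$, $B\ge0$, under a birational
morphism. For a prime divisor $S$ over $Z$ put
$t_S(\Lambda)=\inf_Ea(E,\Lambda)/m_E$. Here $E$ runs over the divisors over $W$
dominating $S$, and $m_E=\ord_Eg^*S$. Then on each model $Z'$,
\[
D_Z\sim K_{Z'}+\textstyle\sum_S(1-t_S(\Lambda))S+M_{Z'} .
\]
The divisor $M_{Z'}$ is pseudoeffective, and it is nef if $Z'$ is high enough.
\item[(B1)] \cite[Theorem 1.1]{Bir1} The $\eta$-lc Fano varieties of a given
dimension are bounded.
\item[(B2)] \cite[Theorem 1.8]{Bir1} For a fixed klt Fano variety $G_0$ and
$\eta>0$ there is $t>0$ with this property: if $0\le B\sim-K_{G_0}$ and
$(G_0,B)$ is $\eta$-lc, then $(G_0,(1+t)B)$ is lc.
\item[(B3)] \cite[Theorem 1.1]{Bir2} Let $W\to Z$ be a contraction of normal
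quasi-projective varieties. Let $(W,\Delta)$ be $\eta$-lc with $\Delta\ge0$,
with $K_W+\Delta\sim0$ over $Z$ and $-K_W$ big over $Z$. Then
$t_S(\Delta)\ge\delta$ for all $S$, where $\delta>0$ depends only on $\eta$ and
the relative dimension.
\end{itemize}

\begin{lemma}\label{mult}
In \emph{(C)}, assume that $G_0$ is Fano of dimension $e>0$ and that $(G_0,B)$
is $\eta$-lc. There is $\delta=\delta(e,\eta)>0$ such that every $S$ is
dominated by some $E$ with $a(E,\Lambda)-\eta\le(t_S(\Lambda)-\delta)m_E$.
\end{lemma}

\begin{proof}
Pass to a model containing $S$, shrink it around the generic point of $S$, and
take a log resolution. Let $b$ be the minimum of $(a(E,\Lambda)-\eta)/m_E$ over
the components of $g^*S$. Then $\Lambda_1=\Lambda+bg^*S$ has coefficients
$\le1-\eta$, and we must show that $t_S(\Lambda_1)\ge\delta$.

Let $E_h$ be the sum of the horizontal divisors that are exceptional over
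$G_0$, and put $\Delta=\Lambda_1^++\frac\eta2E_h$. This boundary is
$\eta/2$-lc. It is big over $Z$, as its support on $G$ contains the total
transform of $B$. Also $K_W+\Delta$ has Kodaira dimension zero on $G$. By
\cite{BCHM} there is a good minimal model $(W^m,\Delta^m)$ over $Z$. After
shrinking, $K_{W^m}+\Delta^m\sim0$ over $Z$, so (B3) applies. The push-forward
of $\Lambda_1$ is crepant to $\Lambda_1$ and is at most $\Delta^m$. Hence
$t_S(\Lambda_1)\ge t_S(\Delta^m)\ge\delta$.
\end{proof}

\subsection{Multiplier ideal sheaves and extension}
Let $\nu_E$ be the generic Lelong number, normalized by
$\nu_E(\log|s|^2)=\ord_Es$. A psh weight $\Psi$ has \emph{margin} $\eta$ if
\[
\nu_E(\varphi)\le\nu_E(\Psi)+(1-\eta)\,a_X(E)\qquad\text{for all $E$ over $X$.}
\]
The margin of a section $s$ of degree $k$ is that of $\frac1k\log|s|^2$. By
strong openness \cite{GZ} and the valuative criterion \cite{BFJ}, $s$ lies in
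$\I_k(h_L)$ if and only if it has positive margin. By Skoda's theorem there is
$C$ such that every weight has margin $-C$. Therefore:
\begin{itemize}
\item[(M)] If $s$ has degree $k$ and margin $\eta>0$, and $s'$ is any section
of degree $l<k\eta/C$, then $ss'$ lies in $\I_{k+l}(h_L)$.
\end{itemize}
Applying (M) to the powers of one section gives the following.

\begin{lemma}\label{dich}
If $\kappa(X,K_X+L,h_L)\ge0$, then it equals $\kappa(X,K_X+L)$.\qed
\end{lemma}

Finally we recall the extension theorem behind Theorem \ref{hz}.
\begin{itemize}
\item[(E)] \cite[Lemma 2.4]{HZ}, cf.\ \cite{BP,ZZ}. There is an ample $A_Y$,
depending only on $Y$, with the following property. For every $(L,h_L)$ and
every $k$ with $kL$ integral, all sections of
$k(K_F+L_F)\otimes\I_k(h_L|_F)$ extend to sections of
$(k(K_{X/Y}+L)+f^*A_Y)\otimes\I_k(h_L)$.
\end{itemize}

\section{Positive divisors and fields of definition}\label{s3}

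Put $d=\dim F$.

\begin{definition}
A divisor $P$ on $X$ is \textbf{positive over $Y$} if there is $c>0$ such that,
for every ample $\Q$-divisor $A$, some model of $X$ carries a nef divisor
$M\pe P+A$ with $(M|_F)^d\ge c$.
\end{definition}

Such a $P$ is pseudoeffective and big over $Y$, and it stays positive after
base change. If $X\to Z\to Y$ are fiber spaces, $P_0$ is positive over $Z$ and
$P_Z$ on $Z$ is positive over $Y$, then $P_0+P_Z$ is positive over $Y$. For
this, add the nef divisors and keep one term of the binomial expansion.

\begin{proposition}\label{amp}
Let $P$ be positive over $Y$. There are $m>0$ and a field $K\subset\C(Y)$ such
that $\overline K$ is a field of definition of $f$ and the following holds. For
each $u\in K$ there is $c>0$ such that $c(K_{X/Y}+mP)-f^*(u)_\infty$ is
pseudoeffective modulo $f$-exceptional divisors.
\end{proposition}

\begin{proof}
We may assume that $d\ge1$ and that $P$ is integral.

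\emph{Step 1: a weakly positive linear system.}
The divisor $P+f^*A_Y$ is big. So for each small rational $\delta>0$ we can
write $P+\delta f^*A_Y\sim M+\Gamma$ on a model $X_\delta$. Here $M$ is
semiample and big, $\Gamma\ge0$ has simple normal crossing support, and
$(M|_F)^d\ge c/2$.

Fix a very ample $A$ on $X$. The numbers $(M|_F)^{d-1}\cdot A$ are bounded. By
Siu's inequality \cite[Theorem 2.2.15]{Laz}, there is $m$ independent of
$\delta$ such that $mM-(2d+1)A$ is big over $Y$. Put $B=K_{X/Y}+mP$, and let
$V_\delta\subset f_*\OO(B)$ be the direct image of
$\OO(K_{X_\delta/Y}+mP-\lfloor m\Gamma\rfloor)$. By Nadel vanishing, $V_\delta$
defines a birational map on the generic fiber. By (W),
$V_\delta\langle m\delta A_Y\rangle$ is weakly positive.

The saturation $V$ of $\sum_{\delta\le\delta_0}V_\delta$ is independent of
$\delta_0$ when $\delta_0$ is small. Hence $V$ is weakly positive.

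Choose $l$ such that the image of the generic fiber in $\mathbb P(V)$ is cut
out by forms of degree $l$. Let $Q$ be the image of $S^lV\to f_*\OO(lB)$, and
let $r$ and $q$ be the ranks of $V$ and $Q$. From now on we work over the open
set where $V$ and $Q$ are locally free.

\emph{Step 2: a bound for $\det Q$.}
The map $s\wedge s'\mapsto s\,ds'-s'ds$ from $\bigwedge^2f^*V$ to
$\Omega_{X/Y}(2B)$ is generically surjective. Let $T=\ker df$. Taking the
exterior power of degree $d-1$ gives a generically surjective map
\[
f^*V^{\otimes2(d-1)}\to T\otimes\OO(B'),\qquad B'=K_{X/Y}+2(d-1)B\pe(2d-1)B .
\]
Filter $f^*Q$ by the saturated subsheaves $Q^j$ whose fiber at a general point
$x$ consists of the sections vanishing to order $\ge j$ at $x$ along the fiber
of $f$. Differentiation gives pairings
$(Q^j/Q^{j+1})\otimes T^{\otimes j}\to\OO(lB)$, which are generically
nondegenerate in the first variable. Their determinants give, in codimension
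one, a nonzero map $f^*\det Q\otimes T^{\otimes n}\to\OO(qlB)$ for some $n$.

So a tensor power of $f^*V$ maps nontrivially to $\OO(qlB+nB'-f^*\det Q)$.
Therefore $f^*\det Q\pe(ql+n(2d-1))B$ modulo $f$-exceptional divisors.

\emph{Step 3: invariants.}
A rational frame of $V$ turns $S^lV\to Q$ into a $\C(Y)$-point $\xi$ of the
Grassmannian of rank $q$ quotients of $S^l\C^r$. Let $H$ be the closure of the
$GL_r$-translates of the image of $Y$. Let
$K=\C(H)^{GL_r}$, embedded in $\C(Y)$ by $\xi$. By Rosenlicht's theorem, $K$ is
the function field of a geometric quotient of an invariant open subset of $H$.
Hence $\xi$ is $GL_r(\Omega)$-conjugate to a $\overline K$-point, and
$\overline K$ is a field of definition.

Write $u\in K$ as $p_1/p_2$, where the $p_i$ are forms of degree $e$ in the
Pl\"ucker coordinates and $p_2|_H\ne0$. The pair $(p_1,p_2)$ generates a
subrepresentation of $(S^e\bigwedge^qS^l\C^r)^{\oplus2}$. The sheaf associated
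with it and with $V$ is weakly positive, being a summand of a sum of tensor
powers of $V$. The two projections map it to $(\det Q)^{\otimes e}$, by maps
$\phi_1$ and $\phi_2\ne0$. Invariance of $u$ gives $\phi_1=u\phi_2$, so
$\phi_2$ vanishes along $(u)_\infty$. Thus $(u)_\infty\pe e\det Q$, and Step 2
concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{field}}\label{s4}

Throughout, $D=K_{X/Y}+L$. We prove the following statement by induction on
$\dim F$.
\begin{itemize}
\item[$(\dagger)$] $D$ is pseudoeffective, and on some base change
$X'\to Y'$ there is a divisor $P$, positive over $Y'$, with this property. For
every divisor $N$ on an alteration of $Y'$,
\[
N\lesssim_XD+L+P\quad\Longrightarrow\quad N\lesssim_XD .
\]
\end{itemize}

\subsection{Uniruled fibers}

\begin{proposition}\label{fano}
Let $L$ be admissible over $Y$ and let $F$ be uniruled. There are a model
$\mu:W\to X$ and a fiber space $g:W\to Z$ over $Y$, with rationally connected
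general fiber of positive dimension, whose exceptional divisors are
$\mu$-exceptional. There are also divisors $L_Z$ on $Z$ and $P_0$ on $W$ such
that, with $D_Z=K_{Z/Y}+L_Z$:
\begin{enumerate}
\item $L_Z$ is admissible over $Y$, and $D_Z\pe_XD$;
\item $P_0$ is positive over $Z$;
\item if $D_Z\se0$ and $N$ is a divisor on an alteration of $Z$, then
$N\lesssim_XD+L+P_0$ implies $N\lesssim_ZD_Z+L_Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a Mori fiber space at the threshold.}
Choose $k\ge3$ with $kL$ integral and $2/k\le\eta$. Put
\[
b_E=\tfrac1k\big\lfloor k\max\{\sigma_E(L)-1+\tfrac2k,0\}\big\rfloor,\qquad
B_{X'}=\textstyle\sum_{E\subset X'}b_EE,\qquad L_{X'}=L-B_{X'}
\]
for each model $X'$. These divisors are compatible with push-forward,
$kL_{X'}$ is integral, and $K_{X'}+L_{X'}$ is pseudoeffective over $Y$. We have
\begin{equation}\label{be}
0\le\sigma_E(L)-b_E\le1-\tfrac1k,\qquad
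\sigma_E(L)-b_E\ge1-\tfrac2k\ \text{ if }b_E>0 .
\end{equation}
By (N1), $L_{X'}\se0$ and $B_{X'}$ is supported on $N_\sigma(L_{X'})$. In
particular $L\pe CL_{X'}$ for some $C$ depending on $X'$.

Let $\tau$ be the least number such that $K_{X'}+\tau L_{X'}$ is
pseudoeffective over $Y$ for all $X'$. Since $F$ is uniruled, $0<\tau\le1$. For
rational $t\in[\tau/2,\tau)$, choose $X'$ and an ample $A'$ such that
$K_{X'}+t(L_{X'}+A')$ is not pseudoeffective over $Y$. By (N2), on a log
resolution $X''$ we have $L_{X'}+A'\sim M+\sum c_EE$ with
$c_E\le\sigma_E(L)-\ord_EB_{X'}$. Take $M$ general with small coefficients.
Define $\Delta$ from $M+\sum c_EE$ by resetting the coefficient of each divisor
exceptional over $X'$ to $1-1/k$.

By \eqref{be}, $(X'',\Delta)$ is $1/k$-lc and $\Delta\se L_{X''}$. Also
$K_{X''}+t\Delta$ is not pseudoeffective over $Y$, because its push-forward to
$X'$ is not. By \cite{BCHM}, an MMP over $Y$ ends with a Mori fiber space
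$X_0\to Z_0$. Its general fiber $G_0$ is a $1/k$-lc Fano variety. Let $L_0$ be
the push-forward of $L_{X''}$.

By (B1), $G_0$ is covered by complete intersection curves $\gamma$ in the
smooth locus of $X_0$, with $-K_{X_0}\cdot\gamma$ bounded independently of $t$.
We have
\[
(K_{X_0}+tL_0)\cdot\gamma<0\le(K_{X_0}+\tau L_0)\cdot\gamma,\qquad
kL_0\cdot\gamma\in\mathbb Z .
\]
So the ratio $-K_{X_0}\cdot\gamma/L_0\cdot\gamma$ lies in $(t,\tau]$, and in a
finite set independent of $t$. For $t$ close to $\tau$ it equals $\tau$. Fix
such a $t$. Then $\tau\in\Q$, $L_0$ is ample over $Z_0$, and
$K_{X_0}+\tau L_0\sim0$ over $Z_0$.

\emph{Step 2: the divisor $L_Z$.}
By flattening, choose a model $Z$ of $Z_0$ and a common model $W$ of $X$ and
$X_0$ such that the exceptional divisors of $g:W\to Z$ are exceptional over
$X$. Let $G$ be a general fiber of $g$. It is rationally connected \cite{Zha}.
As in \cite{FM}, write
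\[
K_W+\tau L_W\sim g^*(K_Z+L_Z)+E^\flat .
\]
Here $E^\flat|_G$ is exceptional over $G_0$. We normalize $L_Z$ so that, for
each prime $S\subset Z$, the least coefficient in $E^\flat$ of a divisor
dominating $S$ is zero. On models $W'$ of $W$ this becomes
\[
K_{W'}+\tau L_{W'}\sim g^*(K_Z+L_Z)+\textstyle\sum c(E)E,
\]
where $c(E)=a_W(E)-1+\ord_EE^\flat-\tau(b_E-\ord_EB_W)$. On a very general
fiber of $g$ the last sum is pseudoeffective and exceptional over $G_0$, hence
effective. So $c(E)\ge0$ for horizontal $E$. In particular $E^\flat$ is
effective up to $g$-exceptional divisors, and $D_Z\pe_XD$.

Let $E_h$ be the sum of the horizontal divisors of $W$ that are exceptional
over $X_0$. Put $L^\sharp=\tau L_W+E_h$ and $E^\sharp=E^\flat+E_h$. Then
$L^\sharp\se0$. It is big over $Z$, because $L_0\le L_W+CE_h$ on $G$. From
$\sigma_E(L^\sharp)\le\tau(\sigma_E(L)-\ord_EB_W)+\ord_EE_h$ and \eqref{be} we
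get
\begin{equation}\label{ce}
a_W(E)+\ord_EE^\sharp-\sigma_E(L^\sharp)\ge c(E)+\tfrac1k .
\end{equation}

\emph{Step 3: approximation by sub-pairs.}
Choose a klt boundary on $X_0$ which is equivalent to $-K_{X_0}$ over $Z_0$.
Let $\Lambda_0$ be its crepant pull-back to $W$ plus $g^*T$, where $T\ge0$ is
chosen to make the vertical part of $\Lambda_0$ effective. There is
$\epsilon_0>0$ with $a(E,\Lambda_0)\ge\epsilon_0a_W(E)-\ord_Eg^*T$ for all $E$.

Fix an ample $A_Z$. For rational $s\in(0,\frac12]$, use (N2) to choose
$0\le\Theta_s\sim L^\sharp+sA_Z$ with
$\ord_E\Theta_s\le\sigma_E(L^\sharp)+s\epsilon_0a_W(E)$. Set
\[
\Lambda_s=(1-s)(\Theta_s-E^\sharp)+s\Lambda_0 .
\]
Then $K_W+\Lambda_s\sim g^*(K_Z+L_Z+N_s)$ with $N_s\to0$ as $s\to0$. By
\eqref{ce},
\begin{equation}\label{star}
a(E,\Lambda_s)\ge(1-s)c(E)+\tfrac1{2k}-s\ord_Eg^*T .
\end{equation}
Thus $(G,\Lambda_s|_G)$ is the crepant pull-back of a $\frac1{2k}$-lc pair on
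$G_0$ with effective boundary equivalent to $-K_{G_0}$. Apply (B2) on a very
general fiber. It gives $\epsilon_1>0$, independent of $s$, with
$a(E,\Lambda_s|_G)\ge\epsilon_1a_G(E)$ for all $E$ over $G$. Log canonical
thresholds of effective divisors in a fixed class on $G$ are bounded below.
Hence:
\begin{itemize}
\item[$(*)$] For each class on $G$ there is $t>0$, independent of $s$, such
that $(G,\Lambda_s|_G+t\Gamma)$ is sub-klt for every effective $\Gamma$ in that
class.
\end{itemize}

\emph{Step 4: proof of \emph{(1)}.}
Each prime $S\subset Z$ is dominated by a divisor with coefficient zero in
$E^\sharp$, so $t_S(\Lambda_s)\le1$. On a high model $Z'$, (C) gives
\[
L_Z+N_s\sim M_{Z'}+\textstyle\sum_S(a_Z(S)-t_S(\Lambda_s))S
\]
with $M_{Z'}$ nef. The sum is effective by the negativity lemma. So
$L_Z+N_s\se0$, and $\sigma_S(L_Z+N_s)\le a_Z(S)-t_S(\Lambda_s)$ for all $S$
over $Z$. In particular $L_Z\se0$.

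Apply Lemma \ref{mult} with $\eta=1/2k$, and take $\delta<1$. With
\eqref{star} it gives a divisor $E$ dominating $S$ such that
\[
(1-s)\,c(E)/m_E\le a_Z(S)-\sigma_S(L_Z+N_s)-\delta+s\ord_ST .
\]
Take $s$ small, depending on $S$. By lower semicontinuity we obtain $E_S$ with
\begin{equation}\label{es}
c(E_S)/m_{E_S}\le a_Z(S)-\sigma_S(L_Z)-\delta/2 .
\end{equation}

Now let $Z'$ be any model of $Z$. Choose a model $W'$ mapping to $Z'$ which
contains $E_S$ for the finitely many $S\subset Z'$ with $\sigma_S(L_Z)>0$. Let
$e_S$ be the minimum of $c(E)/m_E$ over the $E\subset W'$ dominating $S$. By
(N3) on a very general fiber over $Y$, the divisor $(K_Z+L_Z)+\sum e_SS$ is
pseudoeffective over $Y$.

We have $e_S\le0$ unless $S$ is exceptional over $Z$. The terms with $e_S>0$,
being exceptional, can be dropped without losing pseudoeffectivity. By
\eqref{es},
\[
\min\{e_S,0\}\le a_Z(S)-1-\max\{\sigma_S(L_Z)-1+\delta/2,\,0\}.
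\]
Hence $L_Z$ is admissible, with constant $\delta/2$.

\emph{Step 5: proof of \emph{(2)}.}
Put $P_0=\mu^*\mu_*(K_{W/Z}+2L^\sharp)$. By $(*)$, there is $t\in(0,1]$
independent of $s$ such that $\Lambda_s+t\Theta_s$ is sub-klt on $G$. On a log
resolution $W'$, let $\Delta$ be the positive horizontal part of its crepant
pull-back. Then $(W',\Delta)$ is klt, and $K_{W'}+\Delta$ has volume at least
$\operatorname{vol}(tL^\sharp|_G)>0$ on the fibers over $Z$. The push-forward
of $\Delta$ to $W$ is at most $2\Theta_s+s\Lambda_0^+$.

Take $p$ so large that the moving part of $|p(K_{W'}+\Delta)|$ on the generic
fiber has at least half the full volume. By (W), its powers are spanned, after
an arbitrarily small ample twist from $Z$, by sections of multiples of
$K_{W'/Z}+\Delta$ defined outside codimension two in $Z$. These sections
descend to $X$. Their moving part gives a nef $M\pe P_0+o(1)$, as $s\to0$,
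whose volume on $G$ is bounded below. This is (2).

\emph{Step 6: proof of \emph{(3)}.}
Let $N$ live on $Z'\to Z$, and let $W'\to Z'$ be a base change of $g$. By (1),
$D\se0$, so $K_{W/X}\pe K_{W/Y}+L$. Every divisor of $W$ exceptional over $X$
occurs in $K_{W/X}$. Also $L\pe CL^\sharp$, and
\[
K_{W/Y}+L^\sharp\sim D_Z+E^\sharp,\qquad K_{W/Z}+L^\sharp\sim L_Z+E^\sharp .
\]
So the hypothesis gives $N\pe_Wc_1(D_Z+L_Z+L^\sharp)+c_2E^\sharp$ with
$c_1,c_2>0$. Put $N_1=N/c_1-D_Z-L_Z$ and $b=c_2/c_1$. There is $E_0\ge0$,
exceptional over $W$, such that $L^\sharp+bE^\sharp+E_0-N_1$ is
pseudoeffective. This divisor is also big over $Z'$. Hence for each $s$ there is
\[
0\le\Gamma_s\sim L^\sharp+bE^\sharp+E_0-N_1+sA_{Z'},
\]
where $A_{Z'}$ is a fixed ample divisor.

Let $\Lambda_s'$ be the crepant pull-back of $\Lambda_s$ to $W'$, and put
\[
\Lambda'=\Lambda'_s+t(\Gamma_s-E_0-\Theta_s-bE^\sharp).
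\]
By $(*)$, for some $t\in(0,\frac12]$ independent of $s$, this is sub-klt on the
general fiber. Its push-forward to $G_0$ is effective, and
$K_{W'}+\Lambda'\sim K_Z+L_Z-tN_1+o(1)$. So (C) applies.

Let $S'\subset Z'$ map onto a divisor $S\subset Z$ with ramification index $n$.
Choose $E\subset W$ dominating $S$ with coefficient zero in $E^\sharp$. Choose
$E'\subset W'$ lying over both $E$ and $S'$. Its ramification index $e$ over
$E$ is at most $n$, and its coefficient in $\Lambda'$ is at least $1-e$. Hence
$1-t_{S'}(\Lambda')\ge1-n=-\ord_{S'}K_{Z'/Z}$.

Now (C) gives $0\pe_ZL_Z-tN_1+o(1)$. Since $\pe_Z$ is closed, $tN_1\pe_ZL_Z$.
This proves (3).
\end{proof}

\subsection{Non-uniruled fibers}

\begin{proposition}\label{nonuni}
If a very general fiber has a good minimal model and $L\se0$, then $(\dagger)$
holds.
\end{proposition}

\begin{proof}
Call a divisor \emph{dominated} if it is $\lesssim_XD$. By (W) and flattening,
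$K_{X/Y}\se0$. So $D\se0$ and $L\pe D$. By \eqref{bc}, $K_{X'/Y'}$ is dominated
for every neat base change.

\emph{Step 1: descent of the fiber.}
Let $\Bbbk$ be a field of definition of transcendence degree $\Var(f)$. Choose
a fiber space $R\to U$ with $\overline{\C(U)}=\Bbbk$ whose geometric generic
fiber $R_\Bbbk$ becomes birational to that of $f$ over $\Omega$. We replace $U$
and $Y'$ by alterations whenever needed. Thus $Y'\to U$ is a morphism, the base
change is neat, and all objects below are defined over $\C(U)$ or $\C(Y')$.

An ample divisor $A_U$ is dominated. Indeed, take a weakly semistable model
$R^+\to U$ \cite{AK}. It has maximal variation. So by
\cite[Theorem 1.1]{Kaw85} and \cite[Part II, Theorem 3.5]{Vie}, some direct
image of a power of $\omega_{R^+/U}$ is big. Hence $\epsilon A_U\pe K_{R^+/U}$.
For suitable $Y'$, the product $R^+\times_UY'$ has canonical Gorenstein
singularities \cite[\S6]{AK}. So $K_{R^+/U}\pe K_{X'/Y'}$.

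\emph{From now on all inequalities are understood up to multiples of $A_U$.}
This disposes of the divisors that do not dominate $U$. We shall use the
following remark.
\begin{itemize}
\item[(R)] If $Q_1+Q_2\se0$ on a main component of $V_1\times_UV_2$, with $Q_i$
coming from $V_i$, then $Q_2\se0$.
\end{itemize}
To prove it, replace $V_1$ by a very general complete intersection that is
generically finite over $U$. On it $A_U$ is big.

\emph{Step 2: automorphisms.}
Let $\sA$ be the Albanese variety of $R_\Bbbk$. Let $G$ be the generic fiber of
the Iitaka morphism of a good minimal model of $R_\Bbbk$. The image of
$\operatorname{Alb}(G)$ in $\sA$ is an abelian subvariety $\sB$, defined over
$\Bbbk$ by rigidity. Since $K_G\sim0$, the natural map
$\operatorname{Aut}^0(G)\to\operatorname{Alb}(G)$ is an isogeny of abelian
varieties (\cite[Theorem 8.3]{Kaw85}, \cite{Xu}).

By Poincar\'e reducibility, $\sB$ therefore acts on $G$, inducing translations
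of $\sA$ through a nonzero multiple of the inclusion. This birational action is
regular on the minimal model \cite{Han}. After equivariant resolution we may
assume that it is regular on $R_\Bbbk$.

Let $\alpha:R_\Bbbk\to\sA'=\sA/\sB$, and let $\Theta$ be a symmetric ample line
bundle on $\sA'$, rigidified at the origin. For maps $z,z'$ over $U$ from a
variety to $\sA'$, put
\[
\langle z,z'\rangle=(z+z')^*\Theta-z^*\Theta-z'^*\Theta .
\]
By the theorem of the cube this is symmetric and bilinear, and
$\langle z,z\rangle\se0$. As $\alpha$ is constant on $G$, it factors rationally
through the Iitaka fibration. Hence $\langle\alpha,\alpha\rangle\pe CK_{R/U}$.

\emph{Step 3: choice of the birational identification.}
Let $\bar X$ be a resolution of the main component of $R\times_UY'$, isomorphic
to it over the generic point of $U$. Given a birational identification of the
generic fibers, we may assume that it induces a morphism $\pi:X'\to\bar X$. Then
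$K_{X'/Y'}=K_{R/U}+K_{X'/\bar X}$ over the generic point of $U$, and both terms
are pseudoeffective. So $K_{R/U}$, $\langle\alpha,\alpha\rangle$ and all
$\pi$-exceptional divisors are dominated. Consequently $\tilde D=\pi_*D$ is
pseudoeffective and dominated.

On $R_\Omega$ write $\tilde D\sim D_R+\xi$, where $D_R$ is defined over $\Bbbk$
and $\xi\in\hat\sA(\Omega)\otimes\Q$. We claim that the identification can be
chosen so that $\xi$ comes from $\hat\sA'$.

Let $\phi:\sB\to\hat\sB$ be the symmetric homomorphism given by the restriction
of a multiple of $D_R$ to an orbit. Let $\sB_0$ be the identity component of
its kernel. Restrict $\tilde D$ to $\sB_0\times C$, using a very general orbit
and a very general curve $C$ in a very general fiber of $Y'\to U$. We get a
pseudoeffective class which is numerically trivial along $\sB_0$. A positive
current in this class has vanishing $\sB_0$-block. By Cauchy--Schwarz its mixed
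block vanishes too. So the image of $\xi$ in $\hat\sB_0$ is constant along $C$,
and thus is defined over $\Bbbk$. After changing $D_R$ we may assume that this
image is zero.

By symmetry of $\phi$, the image of $\xi$ in $\hat\sB$ now lies, up to torsion,
in $\phi(\sB(\Omega))$. Composing the identification with a suitable element of
$\sB(\Omega)$ kills it. This proves the claim.

Fix this identification, and let $P$ be the pull-back of an ample divisor on
$R$. It is positive over $Y'$. Pass to an arbitrary further neat base change,
with the same notation. There are a map $\theta:Y'\dashrightarrow\sA'$ over $U$
and a divisor $N_1$ on $Y'$ such that
\begin{equation}\label{dec}
\tilde D\sim D_R+\langle\alpha,\theta\rangle+N_1
\end{equation}
over the generic point of $U$.

\emph{Step 4: $\langle\theta,\theta\rangle$ and $N_1$ are dominated.}
For large $n$, the map $z=\sum\alpha\circ\mathrm{pr}_i$ from the fiber power
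$R^n_U$ to $\sA'$ is dominant. Add the $n$ pull-backs of \eqref{dec}. Then
restrict to a very general complete intersection in $R^n_U$ that is generically
finite over $\sA'$. There $\sum\mathrm{pr}_i^*D_R\pe c\langle z,z\rangle$ for
some integer $c>0$. Hence
\[
c\langle z,z\rangle+\langle z,\theta\rangle+nN_1\se0
\quad\text{on }\sA'\times_UY' .
\]
Substitute $z-\theta/2c$ for $z$, after a finite extension. This gives
$c\langle z,z\rangle+nN_1-\frac1{4c}\langle\theta,\theta\rangle\se0$. By (R),
$N_1\se2\epsilon\langle\theta,\theta\rangle$ with $\epsilon=1/8cn$.

Bilinearity and positivity give
\[
\pm\langle\alpha,\theta\rangle\pe\epsilon\langle\theta,\theta\rangle
+\tfrac1{4\epsilon}\langle\alpha,\alpha\rangle .
\]
With \eqref{dec} and (R), the upper sign yields
$D_R+\frac1{4\epsilon}\langle\alpha,\alpha\rangle\se0$. The lower sign then
yields
\[
\epsilon\langle\theta,\theta\rangle\pe\tfrac12N_1\pe
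N_1-\epsilon\langle\theta,\theta\rangle\pe
\tilde D+\tfrac1{2\epsilon}\langle\alpha,\alpha\rangle .
\]
So $N_2=N_1+\epsilon\langle\theta,\theta\rangle$ is a dominated divisor on
$Y'$, and $\tilde D\pe CP+N_2$.

\emph{Step 5: conclusion.}
Let $N$ be a divisor on $Y'$ with $N\pe c(D+L+P)+E_0$, where $E_0\ge0$ is
exceptional over $X$. The divisor $\pi_*E_0$ is dominated. Over the generic
point of $U$, its part vertical over $Y'$ is the pull-back of a dominated
divisor $N_3$ on $Y'$. Its horizontal components are fixed components of the
pluricanonical systems of $R_\Omega$. They are therefore defined over $\Bbbk$,
and are $\pe CP$.

Pushing forward gives $N\pe C'P+2cN_2+N_3$. By (R), $N\pe2cN_2+N_3$. So $N$ is
dominated.
\end{proof}

\subsection{End of the proof}
If $F$ is not uniruled, $(\dagger)$ follows from (G) and Proposition
\ref{nonuni}. Otherwise apply Proposition \ref{fano}. The fibers of $Z\to Y$
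have the same maximal rationally connected quotient as those of $f$ \cite{GHS}.
By induction, $(\dagger)$ holds for $(Z,L_Z)$, with some divisor $P_Z$. In
particular $D_Z\se0$, and so $D\se0$.

The divisor $P=P_0+P_Z$ is positive over $Y'$. If $N\pe_Xc(D+L+P)$, then
Proposition \ref{fano}(3), applied to $N-cP_Z$, gives
$N\lesssim_ZD_Z+L_Z+P_Z$. Hence $N\lesssim_ZD_Z$. Divisors exceptional over $Z$
pull back to divisors exceptional over $X$, so $N\lesssim_XD$. This proves
$(\dagger)$.

Finally, make the base change in $(\dagger)$ neat, and apply Proposition
\ref{amp} to $X'\to Y'$ and $P$. For $u\in K$, \eqref{bc} gives
\[
(u)_\infty\lesssim_XK_{X'/Y'}+mP\lesssim_XD+L+P,
\]
where the polar divisor is taken on $Y'$. By $(\dagger)$ and \eqref{norm},
$u\in\Bbbk(D)$. So $\Bbbk(D)$ contains the field of definition $\overline K$.
Theorem \ref{field} is proved.\qed

\section{Proof of Theorem \ref{main}, Corollary \ref{cor} and Proposition
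\ref{ex}}\label{s5}

We keep the notation $D=K_{X/Y}+L$.

\begin{lemma}\label{slack}
Assume \emph{(G)}, that $\ks(F,K_F+L_F,h_L|_F)\ge0$, and that \emph{(a)},
\emph{(b)} or \emph{(c)} holds. There is $\eta>0$ such that $D+A$ has a psh
weight of margin $\eta$ for every ample $\Q$-divisor $A$. In case \emph{(b)},
$D$ itself has one. In all cases $L$ is admissible over $Y$.
\end{lemma}

\begin{proof}
In case (c), add $\varphi$ to a psh weight on $K_{X/Y}+A$.

In case (a), give $A$ a smooth positive metric. In case (b), take $A=0$. Choose
$k\ge2$ such that $k(K_F+L_F+A_F)\otimes\I_k(h_L|_F)$ has nonzero sections, and
let $r$ be the dimension of the space of these sections. The relative
$k$-Bergman weight $\Psi$ on $D+A$ is psh \cite{BP,PT}. On $F$ it is given by
$e^\Psi=\sup|s|^{2/k}$, taken over the $s$ with
$\int_F|s|^{2/k}e^{-\varphi}\le1$.

Choose $s_1,\dots,s_r$ in this unit ball with maximal determinant. Every
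element of the ball has coordinates of modulus $\le1$, so
$e^\Psi\le\sum|s_i|^{2/k}$. Thus $\int_Fe^{\Psi-\varphi}\le r$ (cf.\
\cite[Lemma 2.7]{ZZ}).

Let $T\ge0$ be a divisor on $Y$ with local equation $t$, and let
$0<c<\operatorname{lct}(Y,T)$. By Fubini, $e^{\Psi-\varphi}|t|^{-2c}$ is
locally integrable on $X$. Hence, for all $E$,
\begin{equation}\label{v1}
\nu_E(\varphi)\le\nu_E(\Psi)+a_X(E)-c\ord_Ef^*T .
\end{equation}

We claim that there are $T$ and $\eta'>0$, independent of $A$, with
\begin{equation}\label{v2}
\nu_E(\varphi)\le\nu_E(\Psi)+(1-\eta')a_X(E)+\ord_Ef^*T .
\end{equation}
In case (a), strong openness and the Ohsawa--Takegoshi theorem show that
$\I_1(h_L^{1+\epsilon})$ is trivial over a Zariski open subset of $Y$. So it
contains $\OO(-f^*T)$ for some $T$, which gives \eqref{v2}.

In case (b), let $\mathfrak a$ be the base ideal of the sections of
$(kD+A_Y)\otimes\I_k(h_L)$. A basis of these sections has a common margin
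$\eta'>0$. By (E), $\Psi$ is at least as singular as
$\frac1k\log|\mathfrak a|^2$ on almost every fiber. On a log resolution of
$\mathfrak a$, the curvature of $\Psi$ therefore dominates $\frac1k$ times the
horizontal part of the divisor of $\mathfrak a$. So
$\nu_E(\Psi)\ge\frac1k\ord_E\mathfrak a-\ord_Ef^*T$ for some $T$, and
\eqref{v2} follows.

A convex combination of \eqref{v1} and \eqref{v2} shows that $\Psi$ has margin
$\eta=c\eta'/(1+c)$.

For the last assertion, recall that $\nu_E(\varphi)\ge\sigma_E(L)$. On a model
$X'$, the class $K_{X'/Y}+L+A$ contains a positive current whose Lelong number
along $E$ is
\[
\nu_E(\Psi)+a_X(E)-1\ge\max\{\sigma_E(L)-1+\eta,0\}.
\]
Subtract these divisors and let $A\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Inequality \eqref{m1} is either empty or follows from case (b) of \eqref{m2}.
For \eqref{m2} we may assume that $\ks(F,K_F+L_F,h_L|_F)\ge0$. Put
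$D^+=K_X+L=D+f^*K_Y$. Below, $k$ and $l$ are multiples of the denominator of
$L$, and the $A_i$ are ample line bundles independent of $k$ and $l$.

By Lemma \ref{slack} and Theorem \ref{field}, $D$ is pseudoeffective and
$\Bbbk(D^+)\supset\Bbbk(D)$ has transcendence degree $r\ge\Var(f)$. This field
also contains the ratios of pluricanonical forms on $Y$, so $r\ge\kappa(Y)$.
Choose algebraically independent $u_1,\dots,u_r\in\C(Y)$ and an integer $p$
with $T=\sum(u_i)_\infty\pe pD^+$ on $X$.

For all $l$, the line bundle $l(pD^+-T)+A_1$ has a nonzero section. Multiply it
by the monomials of degree $\le l$ in each $u_i$. This gives $(l+1)^r$ linearly
independent sections of $lpD^++A_1$ whose ratios lie in $\C(Y)$.

Let $A$ be ample on $X$, and put
\[
n_l=h^0\big(F,(l(K_F+L_F)+A_F)\otimes\I_l(h_L|_F)\big).
\]
Apply (E) to $L+A/l$, and multiply by a nonzero section of $lK_Y$ twisted by a
fixed ample bundle. We get $n_l$ sections of $lD^++A_2$ that are linearly
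independent over $\C(Y)$. The products of the two families are linearly
independent over $\C$. So
\begin{equation}\label{count}
h^0\big(X,l(p+1)D^++A_1+A_2\big)\ge l^rn_l .
\end{equation}

It remains to insert the multiplier ideals. Let $\Psi_k$ be a psh weight of
margin $\eta$ on $D+A/k$. By Siu's uniform global generation theorem,
$(kD+A_3)\otimes\I_1(e^{-k\Psi_k})$ has a nonzero section. Its order along any
$E$ is at least $k\nu_E(\Psi_k)-a_X(E)$, so it has margin $\eta-1/k$. As $K_Y$
is pseudoeffective, we obtain for all large $k$ a section of $kD^++A_4$ with
margin $\eta/2$.

Take $k=p'l$, with $p'$ large and fixed. By (M), multiplication by this section
embeds the space in \eqref{count} into
\[
H^0\big(X,(l(p+p'+1)D^++A_5)\otimes\I_{l(p+p'+1)}(h_L)\big).
\]
For $A$ sufficiently ample this gives
$\ks(X,K_X+L,h_L)\ge\ks(F,K_F+L_F,h_L|_F)+r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
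If $\kappa(F,K_F+L_F,h_L|_F)=-\infty$, both sides are $-\infty$ by Fubini. So
assume (b). Then $\Bbbk(D)=\Omega$ by Theorem \ref{field}. Hence
$D-\epsilon A_Y$ has a psh weight $\chi$ for some rational $\epsilon>0$.

We pass from pseudoeffective to effective by a device of Schnell \cite{Sch}. By
(E), some $(k_1D+A_Y)\otimes\I_{k_1}(h_L)$ has a nonzero section $s_0$, and
$s_0$ has positive margin. So $|s_0|^{2/k_1}e^{-\varphi-\delta\chi}$ is
integrable for small rational $\delta>0$. Apply (E) to
$L+\delta(D-\epsilon A_Y)$, with the weight $\varphi+\delta\chi$, and to powers
of $s_0|_F$. We find that $l((1+\delta)D-\delta\epsilon A_Y)+A_Y$ has a nonzero
section for all divisible $l$. As $K_Y$ is pseudoeffective,
$K_X+L-\epsilon'A_Y$ is $\Q$-effective for some $\epsilon'>0$. By
\cite[Proposition 1.14]{Mor},
\[
\kappa(X,K_X+L)=\kappa(F,K_F+L_F)+\dim Y .
\]

By Lemma \ref{dich} it now suffices to show that $\kappa(X,K_X+L,h_L)\ge0$. Let
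$\Psi$ be the Bergman weight of margin $\eta$ on $D$ from Lemma \ref{slack},
formed in degree $k_1$. Let $k$ be a large multiple of $k_1$. The section
$s_0^{k/k_1}|_F$ is square integrable for the weight $(k-1)\Psi+\varphi$.
Extend it by (E), applied in degree one to $(k-1)D+L$. The extension $s$ is a
section of $kD+A_Y$ with
\[
\ord_Es\ge(k-1)\nu_E(\Psi)+\nu_E(\varphi)-a_X(E),
\]
so it has margin $\eta/2$. Multiply it by a section of $kK_Y+A'$, where $A'$ is
a fixed ample bundle on $Y$. Then multiply by a fixed nonzero section of some
$l(K_X+L)-A_Y-A'$. For $k\gg l$, (M) shows that the product is a nonzero section
of $(k+l)(K_X+L)\otimes\I_{k+l}(h_L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ex}]
Let $Y$ be an elliptic curve and $M$ a very ample line bundle on it. Let $\xi$
be the tautological bundle on $\mathbb P_Y(M\oplus\OO_Y^{\oplus4})$. A general
$X\in|4\xi|$ is smooth and has equation
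\[
q(x_1,\dots,x_4)+\sum_{i=1}^4x_0^i\,g_{4-i}(x_1,\dots,x_4)=0 .
\]
Here $q$ is a constant quartic form, and $g_{4-i}$ is a form of degree $4-i$
with coefficients in $H^0(Y,M^i)$.

Two fibers can be prescribed to be any two quartic threefolds with the same
$q$. So for general $X$ the moduli map of the smooth fibers is not constant.
Birational smooth quartic threefolds are isomorphic \cite{IM}, hence
$\Var(f)=1$.

The smooth divisor $\Sigma=X\cap\{x_0=0\}$ has class $\xi-M$, and
$K_X\sim-\Sigma$ by adjunction. Take $L=\OO(\Sigma)$ and $h_L=|x_0|^{-2}$. Then
$K_X+L$ is trivial and $\I_k(h_L)=\OO(-\Sigma)$ for all $k$. The same holds on
$F$. So both generalized numerical dimensions are $0$, and \eqref{m2} would
read $0\ge1$. Finally, $\I_1(h_L^t|_F)=\OO_F$ for $t<1$ because $\Sigma\cap F$
is smooth.
\end{proof}

\begin{thebibliography}{BCHM}
\bibitem[AK]{AK} D. Abramovich, K. Karu, \emph{Weak semistable reduction in
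characteristic 0}, Invent. Math. 139 (2000).
\bibitem[A1]{Amb04} F. Ambro, \emph{Shokurov's boundary property}, J.
Differential Geom. 67 (2004).
\bibitem[A2]{Amb05} F. Ambro, \emph{The moduli b-divisor of an lc-trivial
fibration}, Compos. Math. 141 (2005).
\bibitem[BP]{BP} B. Berndtsson, M. P\u aun, \emph{Bergman kernels and the
pseudoeffectivity of relative canonical bundles}, Duke Math. J. 145 (2008).
\bibitem[Bi1]{Bir1} C. Birkar, \emph{Singularities of linear systems and
boundedness of Fano varieties}, Ann. of Math. 193 (2021).
\bibitem[Bi2]{Bir2} C. Birkar, \emph{Singularities on Fano fibrations and
beyond}, arXiv:2305.18770.
\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan,
\emph{Existence of minimal models for varieties of log general type}, J. Amer.
Math. Soc. 23 (2010).
\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre, M. Jonsson, \emph{Valuations and
plurisubharmonic singularities}, Publ. RIMS 44 (2008).
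\bibitem[CCM]{CCM} F. Campana, J. Cao, S. Matsumura, \emph{Projective klt pairs
with nef anti-canonical divisor}, Algebr. Geom. 8 (2021).
\bibitem[CH]{CH} J. Cao, A. H\"oring, \emph{A decomposition theorem for
projective manifolds with nef anticanonical bundle}, J. Algebraic Geom. 28
(2019).
\bibitem[Fu]{Fuj} O. Fujino, \emph{Notes on the weak positivity theorems}, Adv.
Stud. Pure Math. 74 (2017).
\bibitem[FM]{FM} O. Fujino, S. Mori, \emph{A canonical bundle formula}, J.
Differential Geom. 56 (2000).
\bibitem[GHS]{GHS} T. Graber, J. Harris, J. Starr, \emph{Families of rationally
connected varieties}, J. Amer. Math. Soc. 16 (2003).
\bibitem[GZ]{GZ} Q. Guan, X. Zhou, \emph{A proof of Demailly's strong openness
conjecture}, Ann. of Math. 182 (2015).
\bibitem[Ha]{Han} M. Hanamura, \emph{On the birational automorphism groups of
algebraic varieties}, Compos. Math. 63 (1987).
\bibitem[HZ]{HZ} B. He, X. Zhou, \emph{On the subadditivity of generalized
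Kodaira dimensions}, arXiv:2405.08265.
\bibitem[IM]{IM} V. Iskovskikh, Yu. Manin, \emph{Three-dimensional quartics and
counterexamples to the L\"uroth problem}, Mat. Sb. 86 (1971).
\bibitem[Ka]{Kaw85} Y. Kawamata, \emph{Minimal models and the Kodaira dimension
of algebraic fiber spaces}, J. Reine Angew. Math. 363 (1985).
\bibitem[Ko]{Kol} J. Koll\'ar, \emph{Projectivity of complete moduli}, J.
Differential Geom. 32 (1990).
\bibitem[KP]{KP} S. Kov\'acs, Zs. Patakfalvi, \emph{Projectivity of the moduli
space of stable log-varieties and subadditivity of log-Kodaira dimension}, J.
Amer. Math. Soc. 30 (2017).
\bibitem[La]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II},
Springer, 2004.
\bibitem[Mo]{Mor} S. Mori, \emph{Classification of higher-dimensional
varieties}, Proc. Sympos. Pure Math. 46 (1987).
\bibitem[Na]{Nak} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ
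Memoirs 14, 2004.
\bibitem[O1]{OAI1} OpenAI, \emph{Log abundance in characteristic zero},
preprint, September 2026, github.com/openai/math.
\bibitem[O2]{OAI2} OpenAI, \emph{Logarithmic Kodaira dimension and whole-fiber
variation}, preprint, September 2026, github.com/openai/math.
\bibitem[PT]{PT} M. P\u aun, S. Takayama, \emph{Positivity of twisted relative
pluricanonical bundles and their direct images}, J. Algebraic Geom. 27 (2018).
\bibitem[Sc]{Sch} C. Schnell, \emph{Singular metrics and a conjecture by
Campana and Peternell}, preprint, 2022.
\bibitem[Vi]{Vie} E. Viehweg, \emph{Weak positivity and the additivity of the
Kodaira dimension}, Part I: Adv. Stud. Pure Math. 1 (1983); Part II: Progr.
Math. 39 (1983).
\bibitem[Xu]{Xu} J. Xu, \emph{Homogeneous fibrations on log Calabi--Yau
varieties}, Manuscripta Math. 162 (2020).
\bibitem[Zh]{Zha} Q. Zhang, \emph{Rational connectedness of log $\Q$-Fano
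varieties}, J. Reine Angew. Math. 590 (2006).
\bibitem[ZZ]{ZZ} X. Zhou, L. Zhu, \emph{Subadditivity of generalized Kodaira
dimensions and extension theorems}, Internat. J. Math. 31 (2020).
\end{thebibliography}
\end{document}
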